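\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
\newcommand{\ti}{\widetilde}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
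\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Generic forms of optimal dimension]{Generic forms of algebraic structures over bases of optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an algebraic structure of dimension $n$, with field of invariants $K_0$.
In characteristic zero, Meir constructed a generic form of $W$ over a $K_0$-algebra $B_W$, which is finitely generated when $\Aut(W)$ is reductive.
We show that $B_W$ can always be chosen finitely generated, smooth, and of Krull dimension at most $n$, and that this bound is optimal for every $n$.
In positive characteristic the same holds when the group scheme $\Aut(W)$ is smooth; without this condition the optimal bound is $n^2$.
For each individual $W$, the least dimension of a smooth base is the essential dimension of $W$. The only exceptions occur when $K_0$ is finite and the essential dimension is one.
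\end{abstract}
\maketitle

\section{Introduction}\label{introduction}
Let $K$ be an algebraically closed field, and let $W$ be a vector space of dimension $n\geq 1$ over $K$, equipped with a family of tensors.
Algebras, Hopf algebras, modules and quadratic spaces are all structures of this kind. We write $G$ for the automorphism group scheme of $W$.
In characteristic zero, Meir \cite{Meir} attached to $W$ a symmetric monoidal category $\C_W$ and a \textit{field of invariants} $K_0\subseteq K$.
He used them to construct a \textit{generic form}: a structure $\ti W$ over a $K_0$-domain $B_W$, whose specializations to fields are exactly the forms of $W$ \cite[Theorem 1.3]{Meir}.
If $G$ is reductive, his general construction gives a finitely generated algebra of Krull dimension $n^2-\dim G$, and in several examples he found much smaller bases.
This leads to three questions:\\
1. Is there always a finitely generated smooth base, for every $G$ and in every characteristic?\\
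2. What is the best bound for its Krull dimension in terms of $n$?\\
3. What is its least possible Krull dimension for a given $W$?

We will answer all three. The definition of $K_0$ is extended to arbitrary characteristic in Section \ref{prel}. Our main result is the following:
\begin{theorem}\label{main1}
There is a commutative $K_0$-algebra $B_W$ and a form $\ti W$ of $W$ over $B_W$ with the following properties:\\
1. The algebra $B_W$ is finitely generated, smooth and geometrically integral over $K_0$, and $\ti W$ is a free $B_W$-module.\\
2. The forms of $W$ over any extension field $F$ of $K_0$, finite or infinite, are exactly the specializations $\ti W\ot_{B_W}F$. The same holds over semilocal $K_0$-algebras with infinite residue fields.\\
3. If $G$ is smooth, and in particular if $K$ has characteristic zero, then
$$\dim B_W\leq n.$$
For arbitrary $G$ we have $\dim B_W\leq n^2$.\\
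For every $n$, the first bound is optimal in every characteristic, and the second is optimal in every positive characteristic.
\end{theorem}

Let $\ed(W)$ be the least integer $e$ such that every form of $W$ over a field descends to a subfield of transcendence degree at most $e$ over $K_0$.
This is the \textit{essential dimension} of $W$. It is a lower bound for the Krull dimension of every finitely generated base.
In Section \ref{generic} we will answer Question 3:
\begin{theorem}\label{main2}
The algebra in Theorem \ref{main1} can be chosen with $\dim B_W=\ed(W)$, except possibly when $K_0$ is finite and $\ed(W)=1$.
In that case it can be chosen of dimension at most two. For the algebra $K\times K\times K$ in characteristic two we have $\ed(W)=1$, and dimension two is necessary.
\end{theorem}

Section \ref{nonsmooth} studies how far $\ed(W)$ can exceed $n$ when $G$ is not smooth.
Write $d=\dim\Lie(G)$ for the dimension of the space of derivations of $W$, and put $\delta=d-\dim G$.
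\begin{theorem}\label{main3}
Assume that $K$ has positive characteristic. Then
$$\delta\leq\ed(W)\leq\min\{n^2-\dim G,\; n+d\lceil\log_2 n\rceil\}.$$
If $G$ is finite and $G^0$ is killed by the $h$-th iterate of Frobenius, then $\ed(W)\leq n+h\delta$.
\end{theorem}
The lower bound here is due to Tossici and Vistoli \cite{TV}.
Our results give $\delta\leq\ed(W)\leq n+\delta$ when $G$ is smooth, and when $G$ is finite with $h=1$.
We have not been able to decide whether $\ed(W)\leq n+\delta$ holds for every $W$.

One can also ask for a generic form which specializes to forms over arbitrary rings. The optimal bound is then different:
\begin{theorem}\label{main4}
In characteristic zero there is a pair $(B_W,\ti W)$ satisfying Parts 1 and 2 of Theorem \ref{main1}, with $\dim B_W\leq n^2$, which specializes to every form with free underlying module over every commutative $K_0$-algebra. The bound $n^2$ is optimal for every $n$.
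\end{theorem}

We now describe the relation to earlier work.
The forms of $W$ make up a gerbe over $K_0$. This point of view on fields of moduli is developed by Bresciani and Vistoli in \cite{BV}.
Once the gerbe is available, Theorem \ref{main2} for infinite $K_0$ follows from the standard arguments on versal torsors (see \cite{BF}, and \cite{RT} for semilocal rings). The work in that theorem lies in the case of finite $K_0$.
First \cite{First} constructed smooth versal bases for torsors over arbitrary fields, including finite ones, but their dimension is in general much larger than the essential dimension.

The bound $n$ rests on an idea of Chernousov, Gille and Reichstein \cite{CGR1,CGR2}. They showed that all $G$-torsors reduce to a single finite subgroup, for example when $G$ is reductive or the ground field is algebraically closed of characteristic zero.
In the latter case their theorem already implies $\ed(G)\leq n$ for $G\subseteq\GL_n$.
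Related reductions of group extensions and of homogeneous spaces appear in \cite{Brion,LA,DLA}.
In our setting $W$ need not have any form over $K_0$, the field $K_0$ may be imperfect, and $G$ need not be reductive.
The bound was known for finite gerbes of order prime to the characteristic (see Yang \cite{Yang}), and Biswas, Dhillon and Hoffmann \cite{BDH} proved a bound of the same kind for a vector bundle over its field of moduli.

The paper is arranged as follows. Section \ref{prel} introduces the variety and the gerbe of forms.
In Section \ref{smooth} we bound the essential dimension for smooth groups, and in Section \ref{generic} we construct the generic form.
Theorems \ref{main3} and \ref{main4} are proved in Sections \ref{nonsmooth} and \ref{rings}.
Section \ref{examples} contains the examples which show that Theorems \ref{main1} and \ref{main2} are sharp.

\section{Preliminaries}\label{prel}
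\subsection{Structures and their forms}
A \textit{structure} is a vector space $W$ together with tensors $x_i\in W^{p_i,q_i}=W^{\ot p_i}\ot(W^*)^{\ot q_i}$, where $i$ runs over a possibly infinite set $I$.
Let $\A_I$ be the affine space over the prime field whose coordinates are the structure constants of such a family.
After choosing a basis, $W$ is a point $x\in\A_I(K)$, and $G$ is its scheme-theoretic stabilizer in $\GL_n$.
Let $\p\subseteq K[\A_I]$ be the ideal of polynomials which vanish on the orbit of $x$. It does not depend on the basis.

\begin{definition}
The \textit{field of invariants} $K_0$ is the smallest subfield of $K$ such that $\p$ is spanned by elements of $K_0[\A_I]$.
\end{definition}

\begin{lemma}\label{orbit}
There is a $\GL_n$-stable subscheme $X\subseteq(\A_I)_{K_0}$ such that $X_K$ is the orbit $\GL_n/G$ of $x$. It is a smooth geometrically integral variety, and for some finite $J\subseteq I$ the projection $X\ra(\A_J)_{K_0}$ is an immersion.
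In characteristic zero, $K_0$ is the field of invariants defined in \cite{Meir}.
\end{lemma}
\begin{proof}
Choose a finite $J$ such that $G$ is the stabilizer of $(x_i)_{i\in J}$.
The closures of the orbits in $\A_I$ and in $\A_J$ descend to $K_0$-schemes $Z$ and $Z_J$.
The orbit in $(Z_J)_K$ is the locus where the stabilizer has dimension at most $\dim G$, so it descends to an open subscheme $X_J\subseteq Z_J$. Let $X\subseteq Z$ be its preimage.
Over $K$, the scheme $X$ is the graph of the morphism $\GL_n/G\ra\A_{I\setminus J}$ given by the remaining tensors. Thus $X\cong X_J$, and the first assertions follow.

In characteristic zero, let $K_0'$ be the field of \cite{Meir}.
By complete reducibility, $\p$ is spanned by the coordinates of those $\GL_n$-equivariant polynomial maps $\A_I\ra W^{p,q}$ which vanish at $x$.
By the first fundamental theorem of invariant theory, every equivariant map is a linear combination of maps $c_j$ built from the structure tensors and the identity by tensor products, permutations and contractions.
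The $c_j$ are defined over $\Q$, and the tensors $c_j(x)$ are morphisms in $\C_W$.
The linear relations between such morphisms are defined over $K_0'$ \cite[Lemma 5.4]{Meir}. Hence $K_0\subseteq K_0'$.
Conversely, $K_0'$ lies in every subfield of an extension of $K$ over which $W$ has a form \cite[Corollary 5.2]{Meir}. The generic point of $X$ gives a form over $K_0(X)\subseteq K(X)$, so $K_0'\subseteq K_0(X)\cap K=K_0$.
\end{proof}

A \textit{form} of $W$ over a $K_0$-scheme is a vector bundle of rank $n$ with tensors, whose structure constants in local bases are points of $X$.
For a field $F$ this is the usual notion: the structure becomes isomorphic to $W$ over a common $K_0$-extension of $F$ and $K$.
The isomorphism classes of forms over $F$ are the orbits of $\GL_n(F)$ on $X(F)$. The variety $X$ itself carries a \textit{tautological form}.

Forms over extensions of $K$ correspond to $G$-torsors, and essential dimension does not increase when the ground field is extended. Therefore
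\begin{equation}\label{trivial}
\ed_K(G)\leq\ed(W)\leq\dim X=n^2-\dim G.
\end{equation}
A specialization along $B\ra F$ descends to a residue field of $B$. So if $B$ is a finitely generated base of a generic form, then $\dim B\geq\ed(W)$.

\subsection{Gerbes}
By a \textit{gerbe} over a field $k$ we mean an fppf gerbe which is an algebraic stack of finite type with affine automorphism groups.
Over $\bar k$ it becomes the classifying stack of a group scheme $H$, which we call its \textit{group}.
A gerbe is a smooth stack, so it has an object over a finite separable extension of $k$.
Its essential dimension is defined like $\ed(W)$, with objects in place of forms.
A vector bundle on it is \textit{faithful} if the corresponding homomorphism $H\ra\GL_n$ is a closed immersion.
The forms of $W$ are the objects of the gerbe $\cG_W=[X/\GL_n]$ over $K_0$. Its group is $G$, and it has a faithful bundle of rank $n$.

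A \textit{subgroup} $N$ of a gerbe $\cG$ is a closed subgroup of its inertia stack.
One can divide by it, and obtain a gerbe $\cG/N$ with group $H/N$ \cite[Appendix A]{AOV}.
Suppose that $H$ is smooth, and let $\xi$ be an object over a finite separable extension $k'$. A smooth subgroup of $\Aut(\xi)$ whose construction commutes with field extensions and isomorphisms then defines a subgroup of $\cG$.
Indeed, its two pullbacks to the smooth scheme $\Spec k'\times_{\cG}\Spec k'$ are reduced and have the same points.

\begin{definition}
A \textit{reduction} of $\cG$ is a morphism of gerbes $\cG'\ra\cG$ which is injective on automorphism group schemes, and such that every object of $\cG$ over a field lifts to $\cG'$ over the same field.
\end{definition}
In this case $\ed(\cG)\leq\ed(\cG')$, and faithful bundles pull back to faithful bundles.
Reductions can be composed. The pullback of a reduction of $\cG/N$ is a reduction of $\cG$, and its group is the preimage in $H$ of the group of the given reduction.

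\section{The essential dimension for smooth automorphism groups}\label{smooth}
Let $k$ be a field of characteristic $p\geq0$. In this section we prove the following result:
\begin{theorem}\label{gerbebound}
Let $\cG$ be a gerbe over $k$ with smooth group. If $\cG$ has a faithful vector bundle of rank $n$, then $\ed(\cG)\leq n$.
\end{theorem}
A faithful representation can have a large generic stabilizer, so we first replace the group by a suitable finite one. The case of a torus in the next lemma is modelled on \cite{CGR1,CGR2}.

\begin{lemma}\label{commutative}
Let $\cH$ be a gerbe with smooth group $H$. Assume that $H^0$ is either a torus, or a commutative unipotent group which is killed by $p$ in case $p>0$.
Then $\cH$ has a reduction whose group is an extension of $H/H^0$ by a finite subgroup scheme of $H^0$. In the unipotent case this subgroup can be chosen \'etale.
\end{lemma}
\begin{proof}
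Choose an object $\xi$ over a finite Galois extension $k'/k$, and put $A=\Aut(\xi)^0$.
The schemes $\Isom(\gamma^*\xi,\xi)$, for $\gamma\in\mathrm{Gal}(k'/k)$, are smooth. After enlarging $k'$ we may assume that each of their geometric components has a $k'$-point.
If $A$ is a torus, we may assume that it is split.
If $A$ is unipotent and $p>0$, there is an \'etale isogeny $A\ra\Ga^s$ \cite[Lemma B.1.10]{CGP}, and we may assume that its kernel consists of $k'$-points.

Let $\ti\Pi$ be the group of semilinear automorphisms of $\xi$, that is, of pairs consisting of some $\gamma$ and an isomorphism $\gamma^*\xi\cong\xi$. We have an extension
$$1\ra A(k')\ra\ti\Pi\ra\Pi\ra1,$$
where $\Pi$ is finite, of order $m$ say. Let $c\in H^2(\Pi,A(k'))$ be its class.
Put $\cP=\cH/H^0$. By the choice of $k'$, the morphism $\Spec k'\ra\cP$ is a Galois covering with group $\Pi$.
Since $A$ is commutative, $\Pi$ acts semilinearly on it. This descends $A$ to a group scheme over $\cP$, which is the band of $\cH\ra\cP$.
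In particular, every $\Pi$-stable subgroup scheme of $A$ is a subgroup of $\cH$. For $w\in\cP(F)$ we denote the fiber of the band at $w$ by $A_w$.

We claim that there are finite $\Pi$-stable subgroup schemes $D_0\subseteq D\subseteq A$, \'etale in the unipotent case, such that:\\
(a) the image of $c$ in $H^2(\Pi,(A/D_0)(k'))$ is zero;\\
(b) the map $H^1(F,(A/D_0)_w)\ra H^1(F,(A/D)_w)$ is zero for every field $F$ and every $w\in\cP(F)$.

If $A$ is a torus or $p=0$, take $D_0=A[m]$ and $D=A[m^2]$. Both $A\ra A/D_0$ and $A/D_0\ra A/D$ are then multiplication by $m$ on $A$.
This kills $c$. It also kills $H^1(F,A_w)$, because $A_w$ becomes a split torus or a vector group over a separable extension of degree dividing $m$.

In the remaining case, let $D_0=D$ be the $\Pi$-submodule of $A(k')$ generated by the kernel of the isogeny and by the values of a cocycle representing $c$.
It is finite, since it is finitely generated and killed by $p$, and (a) holds.
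The group $A/D$ is a quotient of $\Ga^s$, and is therefore split unipotent. So $(A/D)_w$ becomes split over a separable extension of $F$. It follows that it is split over $F$ \cite[Theorem B.3.4]{CGP}. Hence $H^1(F,(A/D)_w)=0$, and the claim is proved.

By (a), the image of $\xi$ in $\cH/D_0$ carries a semilinear action of $\Pi$ which lifts the action on its image in $\cP$.
Galois descent gives a section $\sigma_0:\cP\ra\cH/D_0$. Let $\sigma:\cP\ra\cH/D$ be the induced section, and put $\cH'=\cH\times_{\cH/D}\cP$.
This is a gerbe whose group is a subgroup of $H$ of the required form.
Let $\eta\in\cH(F)$ have image $w\in\cP(F)$. The isomorphisms between $\sigma_0(w)$ and the image of $\eta$ in $\cH/D_0$ which lie over the identity of $w$ form a torsor under $(A/D_0)_w$.
By (b), the corresponding torsor for $\sigma(w)$ is trivial. Thus $\eta$ lifts to $\cH'(F)$.
\end{proof}

\begin{proposition}\label{finite}
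A gerbe $\cG$ with smooth group has a reduction whose group is finite, with identity component of multiplicative type.
\end{proposition}
\begin{proof}
Let $H$ be the group of $\cG$. Assume first that $U=H^0$ is unipotent. We show by induction on $\dim U$ that there is a reduction with finite \'etale group.
If $U\neq1$, let $U'$ be the subgroup generated by the commutators and, if $p>0$, by the $p$-th powers. It is smooth and connected, and $U'\neq U$.
Apply Lemma \ref{commutative} to $\cG/U'$ and pull the reduction back to $\cG$. The resulting group is smooth with identity component $U'$, so the induction hypothesis applies.

In general, let $\mathcal N$ be the stack of pairs $(\xi,T)$, where $\xi$ is an object of $\cG$ and $T$ is a maximal torus of $\Aut(\xi)$.
The scheme of maximal tori of $H$ is $H/N_H(T)$, and $N_H(T)$ is smooth \cite[Expos\'es XI and XII]{SGA3}. Hence $\mathcal N$ is a gerbe with smooth group $N_H(T)$.
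By a theorem of Grothendieck, a smooth affine group over any field contains a torus which is maximal over the algebraic closure \cite[XIV, 1.1]{SGA3}. So $\mathcal N\ra\cG$ is a reduction.
The identity component of $N_H(T)/T$ is unipotent. Applying the first paragraph to $\mathcal N/T$ and pulling back, we get a reduction whose group is smooth with identity component $T$.
One more application of Lemma \ref{commutative} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gerbebound}]
By Proposition \ref{finite} we may instead assume that the group $H\subseteq\GL_{n,\bar k}$ is finite and that $H^0$ consists of diagonal matrices.
Choose a vector with no zero coordinate which is fixed by no nontrivial element of $H(\bar k)$. Its stabilizer is connected, so it lies in $H^0$, and it is therefore trivial.

The locus with trivial automorphism groups in the total space of the bundle is thus nonempty. It is open because the inertia is finite, and it is an algebraic space of dimension $n$. Let $Y$ be a nonempty open subscheme of it.
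If $\xi\in\cG(F)$ and $F$ is infinite, then the preimage of $Y$ in the fiber $\A^n_F$ over $\xi$ is a nonempty open set, and has an $F$-point.
So $\xi$ descends to a residue field of $Y$, which has transcendence degree at most $n$. If $F$ is finite there is nothing to prove.
\end{proof}

\section{Construction of the generic form, and a proof of Theorems \ref{main1} and \ref{main2}}\label{generic}
\subsection{Specialization to large fields}
Write $k=K_0$ and $X'=X\times\A^1$. Put $e=\ed(W)$, except when $k$ is finite and $\ed(W)=1$, in which case put $e=2$. By (\ref{trivial}), $e\leq\dim X'$.
The tautological form over $k(X')$ descends to a form $W_E$ over a subfield $E$. After enlarging $E$, we may assume that it has transcendence degree exactly $e$ over $k$ and is algebraically closed in $k(X')$.
Since $k(X')/k$ is a finitely generated regular extension, so is $E/k$.

\begin{definition}
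A \textit{model} is a smooth quasi-projective $k$-variety $S$ with function field $E$, together with a form $\cW$ over $S$ whose generic fiber is $W_E$.
\end{definition}
Every model is geometrically integral. By spreading out, there is an affine model on which $\cW$ is free.
For every model there is a dense open $X^0\subseteq X'$ and a dominant morphism $f:X^0\ra S$ such that $f^*\cW$ is isomorphic to the tautological form.

\begin{lemma}\label{large}
There is a constant $C$ with the following property. Let $\theta$ be a polynomial of degree at most $m$ on $\A_J\times\A^1$, where $m\geq1$, which does not vanish identically on $X'$. If $F$ is an extension of $k$ with more than $Cm$ elements and $y\in X(F)$, then $\theta(gy,a)\neq0$ for some $g\in\GL_n(F)$ and $a\in F$.

Consequently, every model specializes to all forms over fields with sufficiently many elements, and to all forms over semilocal $k$-algebras with infinite residue fields.
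\end{lemma}
\begin{proof}
The map $(g,a)\mapsto(gy,a)$ is surjective onto $X'_F$. Multiplying $\theta(gy,a)$ by a suitable power of $\det g$, we get a nonzero polynomial which is divisible by $\det g$ and has degree at most $Cm$. Here $C$ depends only on $n$ and on the types of the tensors indexed by $J$. Such a polynomial cannot vanish at all $F$-points.

Now choose $\theta$ vanishing on $X'\setminus X^0$. Then $(gy,a)\in X^0(F)$, and $f(gy,a)$ is the required specialization.
Over a semilocal ring every form is free. We choose $(g,a)$ over each residue field, and lift these choices simultaneously to the ring.
\end{proof}

If $k$ is infinite, any affine model on which $\cW$ is free is therefore a generic form. If $k$ is finite, finitely many forms may be missing. We will add them one at a time, keeping the model smooth and of the same dimension.

\subsection{Finite fields}
In this subsection $k=\F_q$ has characteristic $p$, and $e\geq2$.

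\begin{lemma}\label{arc}
Let $y$ be a closed point of $X$ with residue field $F$, and put $L=F((\tau))$.
There is a point of $X'(F[[\tau]])$ which reduces to $(y,0)$ and induces an embedding $k(X')\subseteq L$ under which $E$ is dense in $L$.
\end{lemma}
\begin{proof}
The points which reduce to $(y,0)$ form a nonempty open subset $\Omega$ of the analytic manifold $X'(L)$. We will use repeatedly that, in a smooth $L$-variety, the $L$-points of a Zariski closed subset of positive codimension are nowhere dense.

The field $E$ is imperfect and algebraically closed in $k(X')$. So it contains an element $u$ which is not a $p$-th power in $k(X')$, that is, $du\neq0$. Choose $w\in E$ algebraically independent of $u$.
On a dense Zariski open subset of $X'$, the map $u$ is smooth and the map $(u,w)$ to $\A^2$ is flat. We shrink $\Omega$ so that it lies in this subset.
Since $u(\Omega)$ is open, it contains some $u_0\notin L^p$.
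The set $\Sigma=\Omega\cap u^{-1}(u_0)$ is a manifold. By flatness, $w$ is not constant on any nonempty open subset of $\Sigma$.

The closure $L_0$ of $k(u_0)$ in $L$ is a local field, and $L/L_0$ is finite. This extension is separable, since $L=L^p(u_0)$. So it has finitely many intermediate fields, all of them closed.
We claim that $L=L_0(w(z))$ for some $z\in\Sigma$.
Otherwise $w$ maps a nonempty open subset of $\Sigma$ into one proper intermediate field $L_1$.
Along a suitable line in a chart of this subset, $w$ is a convergent series $w(s)=w(0)+cs^m+\cdots$ with $c\neq0$ and $m\geq1$. For every $\lambda\in L$ we then have
$$\lambda^m=\lim_{s\ra0}\frac{w(\lambda s)-w(0)}{w(s)-w(0)}\in L_1.$$
Write $m=p^am'$ with $p\nmid m'$. The elements of $1+\tau F[[\tau]]$ are $m'$-th powers and generate $L$ as a field. Thus $L^{p^a}\subseteq L_1$, and separability gives $L_1=L$. This contradiction proves the claim.

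For such a $z$ the field $k(u(z),w(z))$ is dense in $L$. So there are two rational functions of $u$ and $w$, defined at $z$, whose values are a uniformizer and a unit whose residue generates $F$ over $k$.
These properties persist near $z$. There are only countably many proper closed $k$-subvarieties of $X'$, so by Baire's theorem some point near $z$ lies on none of them.
This point embeds $k(X')$ in $L$. The image of $E$ contains a uniformizer and has residue field $F$, so it is dense.
\end{proof}

\begin{lemma}\label{add}
Let $S$ be a model, and let $y$ be a closed point of $X$. There is a model $S'$ which specializes to the form given by $y$ over its residue field, and to every form over a field to which $S$ specializes.
\end{lemma}
\begin{proof}
Use the embedding of Lemma \ref{arc}, and put $R=E\cap F[[\tau]]$. This is a discrete valuation ring with fraction field $E$ and completion $F[[\tau]]$. Let $t$ be a uniformizer of $R$.
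The form $W_E\ot_EL$ contains a lattice which is a form over $F[[\tau]]$ with reduction $y$.
By density, some basis $b$ of $W_E$ is a basis of this lattice. The structure constants in the basis $b$ are a point $y_R\in X(R)$, whose reduction gives a form isomorphic to $y$.

Let $\bar S_0$ be a projective closure of $S$. Inductively, let $s_j\in\bar S_j$ be the center of $R$, and let $\bar S_{j+1}$ be the blow-up of $\bar S_j$ at the closed point $s_j$. Denote the local ring at $s_j$ by $(A_j,\mathfrak m_j)$.
We have $\bigcup_jA_j=R$. Indeed, write an element of $R$ as a fraction of elements of $A_j$. If the denominator is not a unit, then both numerator and denominator lie in $\mathfrak m_j$, and can be divided in $A_{j+1}$ by a generator of $\mathfrak m_jA_{j+1}$. This lowers the valuation of the denominator, so the process terminates.

For large $j$ we therefore have $t\in A_j$, and $A_{j+1}$ is the local ring of $A_j[\mathfrak m_j/t]$ at the center of $R$. These are the N\'eron blow-ups for the extension $k[t]_{(t)}\subseteq R$.
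This extension has ramification index one and a separable residue extension. Moreover $E/k(t)$ is separable, since $t\notin E^p$.
Under these conditions N\'eron's desingularization theorem says that finitely many such blow-ups give a ring which is smooth at the center \cite[Tag 0BJ1]{Stacks}. Hence $\bar S_j$ is smooth at $s_j$ for all large $j$.

Choose a dense affine open $S^0\subseteq S$ on which $b$ is a basis of $\cW$.
Take $j\geq2$ so large that, in addition, $t\in A_{j-1}$, the residue field of $A_j$ is $F$, the point $y_R$ lies in $X(A_j)$, and $\cO(S^0)\subseteq A_j[1/t]$.
Let $\pi:\bar S_j\ra\bar S_0$ be the projection, and let $D$ be the exceptional divisor of the last blow-up.
There is a smooth affine neighborhood $N$ of $s_j$ such that $y_R$ extends to $N$, the divisor $D\cap N$ is given by $t=0$, and $\pi(N\setminus D)\subseteq S^0$. Put
$$S'=(\pi^{-1}(S)\setminus D)\cup N.$$
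The two open sets are smooth, and they meet in $N\setminus D$. There the basis $b$ identifies $\pi^*\cW$ with the form given by $y_R$. Gluing the two forms makes $S'$ a model, whose fiber at $s_j$ is isomorphic to $y$.

It remains to lift every field-valued point of $S$ to $\pi^{-1}(S)\setminus D$, or equivalently to a point of $\bar S_{j-1}$ which is not located at $s_{j-1}$.
We lift it one blow-up at a time. A point away from $s_i$ lifts to a point away from $s_{i+1}$. If it is located at $s_i$, then $s_i$ lies over $S$ and is a smooth point. The fiber over $s_i$ is then a projective space of dimension $e-1\geq1$, and has a rational point different from $s_{i+1}$.
\end{proof}

We still have to make the model affine and the form free. Removing a divisor may lose forms over fields of intermediate size, so we need to control its degree.

\begin{lemma}\label{affine}
If a model $S$ specializes to all forms over finite fields, then so does some affine open subset of $S$ on which $\cW$ is free.
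\end{lemma}
\begin{proof}
By Lang's theorem, the number of forms over a finite field is at most the number $\nu$ of connected components of $G$.
Let $r$ be a large integer. For each form over each $\F_{q^j}$ with $j\leq r$, choose a point of $S$ which gives it. These points are supported on a nonempty finite reduced subscheme $P\subseteq S$ of degree $\lambda\leq\nu r^2$.

We fix the following data independently of $r$: a projective closure $\bar S$ of $S$, the ideal sheaf $\mathcal I$ of $\bar S\setminus S$, a coherent extension $\mathcal E$ of $\cW$ to $\bar S$, and an integer $m_0\geq1$ such that $\mathcal I(m_0)$ and $\mathcal E(m_0)$ are globally generated.
Homogeneous polynomials of degree $\lambda$ take arbitrary values on $P$. Using them as coefficients of the global sections of these two sheaves, we find a section $\sigma_0$ of $\mathcal I(m_0+\lambda)$ which vanishes nowhere on $P$, and sections $\sigma_1,\ldots,\sigma_n$ of $\mathcal E(m_0+\lambda)$ which form a basis at each point of $P$.
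The locus $\sigma_0\neq0$ is affine and lies in $S$. Its open subset $S''$ where $\sigma_1\wedge\cdots\wedge\sigma_n\neq0$ is again affine. It contains $P$, and the $\sigma_i/\sigma_0$ are a basis of $\cW$ on it.

Fix also, independently of $r$, a polynomial $\theta_0$ whose nonvanishing locus in $Z_J\times\A^1$ is a nonempty subset $X^1\subseteq X^0$ on which $f^*\cO(1)$ is trivial.
The pullback of $\sigma_0\cdot\sigma_1\wedge\cdots\wedge\sigma_n$ is a nonzero function on $X^1$. It is a polynomial of degree $O(\lambda)$ in finitely many fixed elements of $\cO(X^1)$. So it has the form $\theta_1/\theta_0^m$ with $\deg\theta_1=O(r^2)$.
Apply Lemma \ref{large} to $\theta_0\theta_1$. It shows that $S''$ specializes to all forms over fields with more than $C'r^2$ elements, where $C'$ does not depend on $r$.
Since $P\subseteq S''$, the same holds over fields with at most $q^r$ elements. It now suffices to take $r$ with $q^{r+1}>C'r^2$.
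\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
We first find an affine model $\Spec B_W$ with a free form which satisfies Part 2 of Theorem \ref{main1}. If $k$ is infinite, this was done in Lemma \ref{large}.

Let $k$ be finite and $e\geq2$, and start with any model. By Lemma \ref{large}, all the forms which it misses come from finitely many closed points of $X$. We add these points by Lemma \ref{add}, and then apply Lemma \ref{affine}. The result is still a model, so it also specializes to all forms over infinite fields and over semilocal rings with infinite residue fields.

Let $k$ be finite and $e=0$. Then $E=k$, and we take $B_W=k$. If $W'$ is a form over a finite field $F$, then $\Isom(W_E\ot F,W')$ has an $F(\tau)$-point by Lemma \ref{large}. So one of its components is geometrically connected. With its reduced structure, this component is a torsor under a smooth connected group, and it has an $F$-point by Lang's theorem.

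In all cases $\dim B_W=e$. If $n\geq2$, Theorem \ref{gerbebound} and (\ref{trivial}) give Part 3 of Theorem \ref{main1}. They also give it if $n=1$, unless $e=2$. In that case $X$ is an affine curve, and we use $B_W=\cO(X)$ with the tautological form instead.
The assertions about optimality are proved in Section \ref{examples}.
\end{proof}

\section{Non-smooth automorphism groups, and a proof of Theorem \ref{main3}}\label{nonsmooth}
Let $k$ have characteristic $p>0$. An infinitesimal group scheme has \textit{height at most $h$} if it is killed by the $h$-th iterate of Frobenius. Throughout this section we write
$$c=\min\{h,\lceil\log_2n\rceil\}.$$
We begin with unipotent groups, where we use a d\'evissage similar to the one in \cite{TV}.

\begin{lemma}\label{unipotent}
Let $\cH$ be a gerbe with a faithful bundle $\cV$ of rank $n$. If its group $H$ is infinitesimal, unipotent and of height at most $h$, then $\ed(\cH)\leq c\dim\Lie(H)$.
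\end{lemma}
\begin{proof}
Consider first a gerbe banded by an infinitesimal group $A$ which embeds in a vector group over the algebraic closure, and put $s=\dim\Lie(A)$.
The space $\mathrm{Hom}(A,\Ga)$ commutes with field extension. So there is a homomorphism $A\ra\Ga^s$ over the ground field which is injective on Lie algebras, and hence injective.
The quotient $Q=\Ga^s/A$ is split unipotent of dimension $s$. The fppf cohomology sequence shows that $H^2$ of the ground field with coefficients in $A$ vanishes, and that $Q(F)\ra H^1(F,A)$ is onto for every $F$. So the gerbe is neutral, and its essential dimension is at most $s$.

Now put $\cV_j=0$ for $j\leq0$, and let $\cV_{j+1}/\cV_j$ be the subbundle of invariants in $\cV/\cV_j$ for $j\geq0$. Since $H$ is unipotent, $\cV_n=\cV$.
Let $H_i$ be the subgroup of $\cH$ defined by the conditions $(g-1)\cV_j\subseteq\cV_{j-2^i}$ for all $j$.
Then $H_0=H$, and $H_i=1$ when $2^i\geq n$. The map $g\mapsto g-1$, taken modulo operators which lower the filtration by $2^{i+1}$, embeds $H_i/H_{i+1}$ in a vector group.

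Suppose that the image in $\cH/H_i$ of an object of $\cH(F)$ descends to a subfield of $F$. The fiber of $\cH/H_{i+1}\ra\cH/H_i$ over the descended object is a gerbe over that subfield, of the kind just considered. By induction,
$$\ed(\cH)\leq\sum_i\dim\Lie(H_i/H_{i+1}).$$
This sum is at most $\log_p|H|\leq h\dim\Lie(H)$.
Moreover, each term is at most $\dim\Lie(H)$. Indeed, for a finite group scheme $M$, the number $p^{\dim\Lie(M)}$ is the order of the Frobenius kernel. It therefore equals the index of the image of Frobenius in $M^{(p)}$, and this index cannot grow when $M$ is replaced by a quotient.
There are at most $\lceil\log_2n\rceil$ nonzero terms, and the lemma follows.
\end{proof}

\begin{proposition}\label{finitebound}
Let $\cG$ be a gerbe with a faithful bundle $\cV$ of rank $n$. If its group $H$ is finite and $H^0$ has height at most $h$, then $\ed(\cG)\leq n+c\dim\Lie(H)$.
\end{proposition}
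\begin{proof}
Put $\g=\Lie(H)$ and $m=\dim\g$. For $a\in\g$, let $\g_0(a)$ be the generalized kernel of $\ad a$. Let $r$ be its least possible dimension, and call $a$ regular if this dimension is attained.
For regular $a$ the subalgebra $\g_0(a)$ is nilpotent and equal to its normalizer \cite[III.1]{Jacobson}.
The assignment $a\mapsto\g_0(a)$ is a morphism from the regular locus to a Grassmannian. Every regular element of $\g_0(a)$ has the same image as $a$, so the closure of the image has dimension at most $m-r$.

The same construction applies to the bundle of Lie algebras of the inertia of $\cG$. Let $\mathcal Z$ be the schematic image in the Grassmann bundle, and let $\mathcal Y$ be the fiber product over $\cG$ of $\mathcal Z$ and the total space of $\cV$. The stack $\mathcal Y$ has finite inertia, and $\dim\mathcal Y\leq m-r+n$.

Let $\xi\in\cG(F)$, where we may assume that $F$ is infinite, and let $V$ be the fiber of $\cV$ at $\xi$. Choose a regular element of $\Lie\Aut(\xi)$, and let $\h$ be the corresponding subalgebra.
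Since $\h$ is nilpotent, $V_{\bar F}$ is a direct sum of $\h$-stable subspaces, on each of which every element of $\h_{\bar F}$ has a single eigenvalue \cite[II.4]{Jacobson}.
Choose $v\in V$ which has a nonzero component in each summand, and which is fixed by no nontrivial $\bar F$-point of $\Aut(\xi)$.

The stabilizer $H'$ of the pair $(\h,v)$ is infinitesimal. Its Lie algebra normalizes $\h$, and so lies in $\h$. An element of $\h_{\bar F}$ which kills $v$ has eigenvalue zero on every summand, and is therefore nilpotent.
Hence $H'_{\bar F}$ contains no copy of $\mu_p$. An infinitesimal group with this property is unipotent \cite[XVII, 4.6.1]{SGA3}.

The triple $(\xi,\h,v)$ is an $F$-point of $\mathcal Y$. It is an object of the residual gerbe at its image. This is a gerbe with group $H'$ over a subfield of $F$, whose transcendence degree is at most $\dim\mathcal Y$ because the inertia is finite.
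By Lemma \ref{unipotent}, $\xi$ descends to a field of transcendence degree at most $(m-r+n)+cr$.
If $c\geq1$, this is at most $n+cm$. If $c=0$, then $\g$ is abelian and $r=m$, so the same conclusion holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Tossici and Vistoli \cite{TV} proved that $\ed_K(G)\geq\dim\Lie(G)-\dim G$. Together with (\ref{trivial}), this gives $\delta\leq\ed(W)\leq n^2-\dim G$. The statement for finite $G$ is contained in Proposition \ref{finitebound}.

For general $G$, the quotient of $G$ by a sufficiently large Frobenius kernel $N$ is smooth \cite[VII$_{\mathrm A}$, 8.3]{SGA3}. Apply Proposition \ref{finite} to $\cG_W/N$ and pull back. We obtain a reduction of $\cG_W$ whose group is a finite subgroup scheme of $G$. Its Lie algebra has dimension at most $d$, so Proposition \ref{finitebound} gives $\ed(W)\leq n+d\lceil\log_2n\rceil$.
\end{proof}

\section{Forms over arbitrary rings, and a proof of Theorem \ref{main4}}\label{rings}
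In this section the characteristic is zero. The freeness condition in Theorem \ref{main4} cannot be dropped: by \cite{First}, only unipotent groups have a torsor over a base of finite type which specializes to all torsors over affine schemes.

\begin{proof}[Proof of Theorem \ref{main4}]
Let $U$ be the unipotent radical of $G$, and put $\mathcal L=\cG_W/U$.
The derived series of $U$ factors $\cG_W\ra\mathcal L$ into gerbes banded by vector bundles.
The group of $\mathcal L$ is linearly reductive, so vector bundles on $\mathcal L$ have no higher cohomology. Lifting one step at a time, we obtain a section $\sigma:\mathcal L\ra\cG_W$.

Let $\xi$ be a form over an affine scheme, with image $\bar\xi$ in $\mathcal L$. The isomorphisms $\sigma(\bar\xi)\cong\xi$ over the identity of $\bar\xi$ form a torsor under a group filtered by vector bundles. This torsor is trivial, since the base is affine.
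Let $Y$ be the frame bundle of the form over $\mathcal L$ given by $\sigma$. It carries a free form, and we have just seen that every free form over an affine scheme is pulled back from it.
Over $K$ we have $Y\cong\GL_n/M$, where $M\cong G/U$ is reductive. So $Y$ is a smooth geometrically integral affine variety of dimension at most $n^2$, and we take $B_W=\cO(Y)$.

For the lower bound, let $W=K^n$ with the tensors $e_i\ot e_i$. Here $K_0=\Q$ and $G=\mu_2^n$, and $X=\GL_n/G$ is affine.
Suppose that the tautological form over $X$ is a specialization of a form over a finitely generated algebra $B$.
Then the classifying map $X(\mathbb C)\ra BG$ of the covering $\GL_n(\mathbb C)\ra X(\mathbb C)$ factors up to homotopy through $(\Spec B)(\mathbb C)$.

The space $X(\mathbb C)$ is homotopy equivalent to $\mathrm U(n)/G$, a closed manifold of dimension $n^2$. This manifold fibers over the flag manifold $\mathrm U(n)/T$, with fiber the torus $T/G$.
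The classes in $H^1(BG,\F_2)$ restrict to generators of the cohomology ring of the fiber. The cohomology of the flag manifold is generated by Chern classes of characters of $T$, and their pullbacks come from $BG$.
By the Leray--Hirsch theorem, $H^*(BG,\F_2)\ra H^*(X(\mathbb C),\F_2)$ is surjective.
It follows that $H^{n^2}((\Spec B)(\mathbb C),\F_2)\neq0$. By Artin's vanishing theorem an affine variety has no cohomology above its dimension, so $\dim B\geq n^2$.
\end{proof}

\section{Examples}\label{examples}
\subsection{The bound $n$ is attained}
Let $\ell$ be a prime different from the characteristic, and let $W=K^n$ with the tensors $e_1^{\ot\ell},\ldots,e_n^{\ot\ell}$. Then $G=\mu_\ell^n$ is smooth, and $\ed_K(G)=n$ (see \cite{BF}).
By (\ref{trivial}), every finitely generated base of a generic form has dimension at least $n$.

\subsection{The bound $n^2$ is attained}
Let $K$ have characteristic $p>0$, and let $N$ be the Frobenius kernel of $\GL_n$. Equip $W=K^n$ with all the tensors which are fixed by $N$. We claim that $G=N$.

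Under right translation $K[\GL_n]$ is an injective $N$-module \cite[I.4.12 and I.5.13]{Jantzen}. It is therefore projective over the finite dimensional Hopf algebra $K[N]^*$, and its invariants are the image of a nonzero left integral $\Lambda\in K[N]^*$.
The space $K[\GL_n]$ is spanned by the functions $g\mapsto\langle\phi,gt\rangle$, where $t$ is a tensor and $\phi$ is a linear functional. So $K[\GL_n]^N$ is spanned by the functions $g\mapsto\langle\phi,g\Lambda t\rangle$.
Each $\Lambda t$ is one of the structure tensors, and hence these functions are $G$-invariant. In particular, the $p$-th powers of the matrix entries are $G$-invariant, and $G=N$.
Thus $\delta=n^2$, and $\ed(W)=n^2$ by Theorem \ref{main3}.

\subsection{Cubic algebras in characteristic two}
Let $W=K\times K\times K$ as an algebra, where $K$ has characteristic two. Then $K_0=\F_2$ and $G=S_3$, and the forms of $W$ are the cubic \'etale algebras.
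Over an infinite field such an algebra is generated by a general element of trace zero. After scaling, this element is a root of $z^3+tz+t$ for some $t$. So $\ed(W)\leq1$.
Put $F=\F_2(a,b,c)^{S_3}$, and consider the form $\F_2(a,b,c)^{S_2}$ over $F$. Its Galois group is not cyclic, so it does not descend to a finite field. Hence $\ed(W)=1$.

Suppose that there is a generic form over a smooth domain $B$ of dimension one. The homomorphism $B\ra F$ which gives the above form must be injective.
Let $\Spec B'\ra\Spec B$ be the $S_3$-torsor attached to the generic form. Then $B'$ is smooth, and it embeds in $B'\ot_BF=\F_2(a,b,c)$.
By L\"uroth's theorem, in its version for subfields of transcendence degree one, $\Spec B'$ is an open subset of $\mathbb P^1_{\F_2}$. So it has at most three rational points.
But a specialization to the split algebra $\F_2\times\F_2\times\F_2$ would give six rational points. This contradiction completes the proof of Theorem \ref{main2}.

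\subsection{Twisted group algebras}
Let $K$ have characteristic zero, and let $W=K^\alpha\Gamma$ be a twisted group algebra of a finite group $\Gamma$, with its grading.
Then $G=\mathrm{Hom}(\Gamma,K^\times)$. Let $r$ be the least number of generators of $\Gamma/[\Gamma,\Gamma]$. The finite group $G$ contains $\mu_\ell^r$ for some prime $\ell$, so $\ed(W)\geq r$.
The generic form in \cite[Section 13.1]{Meir} has a base of dimension $r$, and is therefore optimal.

\end{document}
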